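\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{ITheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\hE}{\widehat E}
\newcommand{\hM}{\widehat M}
\newcommand{\hT}{\widehat T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\psb}[1]{[\![#1]\!]}
\newcommand{\lsb}[1]{(\!(#1)\!)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Tate cohomology of Morava $E$--theory before completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, Morava and Sadofsky split the $K(n-1)$--localization of the $\Z/p$--Tate spectrum of $E(n)$ into copies of $E(n-1)$. For $\hE(n)=L_{K(n)}E(n)$ we show that a splitting map exists before the Tate spectrum is localized. It exhibits an infinite product of suspensions of $\hE(n-1)$ as a wedge summand, and it becomes an equivalence after weak completion. We also show that $E_{n-1}$ is a summand of $E_n^{tG}$ for every finite group $G$ of order divisible by $p$. Finally, the homotopy of the uncompleted Tate spectrum is an explicit $\hE(n-1)_*$--algebra. The spectrum is equivalent to the corresponding $\hE(n-1)$--module when $n=2$, and for no larger $n$.
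\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preliminaries and notation}

Let $p$ be any prime and let $n\ge2$. For a finite group $G$ acting trivially on a spectrum $E$, the Tate spectrum $E^{tG}$ is the cofibre of the norm map $E\wedge BG_+\to F(BG_+,E)$. We put $tE=E^{t\Z/p}$.

The $v_i$ are Araki's generators, with $v_0=p$, and $I_j=(v_0,\dots,v_{j-1})$. Elements of graded rings are homogeneous, and completions are formed degreewise. Besides the Johnson--Wilson theory $E(n)$ we use the theories with coefficients
\begin{align*}
\hE(n)_*&=(E(n)_*)^\wedge_{I_n},\\
(E_n)_*&=\hE(n)_*[u]/(u^{p^n-1}-v_n)=\Z_p\psb{u_1,\dots,u_{n-1}}[u^{\pm1}].
\end{align*}
Thus $E_n$ is the wedge of the $\Sigma^{2i}\hE(n)$ for $0\le i<p^n-1$. For all three theories, $\pi_*tE=E_*\lsb x/([p](x))$ with $|x|=-2$ \cite[Lemma 2.1]{AMS}. For a finite abelian $p$--group $A$ we also use the geometric fixed points
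\[
\Phi^AE_n=F(BA_+,E_n)[e^{-1}],
\]
where $e$ is the product of the Euler classes of the nontrivial characters. In particular $\Phi^{\Z/p}E_n=tE_n$.

An evenly graded Landweber exact $BP_*$--module $N$ determines a spectrum $N\otimes BP$. For $N=\hE(n-1)_*\lsb x$ we call it $\hE(n-1)\lsb x$. Ring spectra are meant up to homotopy, and a map between them is \emph{unital} if it takes $1$ to $1$.

Suppose that $S$ is $E_*\lsb x$ or its quotient by $[p](x)$. Following \cite{MW}, the \emph{weak completion} $S^\dagger$ is the subring of $S^\wedge_{I_{n-1}}$ formed by the sums
\[
\sum_{j\ge0}a_jx^{-C(j+1)},\qquad a_j\in I_{n-1}^jE_*\psb x,
\]
where $C\ge0$ is an integer independent of $j$. So poles may grow linearly with the $I_{n-1}$--adic order, whereas the full completion allows any rate of growth. A dagger also denotes the associated spectrum.

\subsection{History}

The first splittings of Tate spectra into theories of lower height were for connective spectra \cite{DM,DJKMW}. In the periodic case, Greenlees and Sadofsky \cite{GS} and Hovey and Sadofsky \cite{HS} showed that the Tate construction lowers the Bousfield class. The height of $\Phi^AE_n$ was determined in \cite{BHN}.

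The main theorem of Ando, Morava and Sadofsky \cite[Theorem 2]{AMS} provides a map
\begin{equation}\label{ams}
E(n-1)\lsb x\longrightarrow tE(n)^\wedge_{I_{n-1}}=L_{K(n-1)}tE(n)
\end{equation}
which is an equivalence once its source is completed too. At odd primes they also obtain a multiplicative equivalence after a complete base extension. Their construction of \eqref{ams} uses the splitting of $L_{K(n-1)}BP$, so it requires a complete target. At the end of their section~3 they note that starting from $\hE(n)$ or $E_n$ does not avoid this, as the Tate spectrum is again incomplete.

The multiplicative comparison was refined by Torii \cite{To}, and Stapleton \cite{Sta} constructed character maps to all lower heights. Li, Lorman and Quigley \cite{LLQ} proved a Real version of \eqref{ams}. Huang \cite{Hu} has recently identified $(L_nY)^{t\Sigma_p}$ with $L_{n-1}L_{K(n)}Y$ for finite $Y$ of type $n-1$. These results describe one chromatic layer at a time. We know of no earlier construction, for general $n$, of a Morava $E$--theory of height $n-1$ as a summand of the unlocalized Tate spectrum.

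\subsection{Results}

The spectra $tE(n)$ and $t\hE(n)$ have the same weak completion and the same completion (Proposition~\ref{coeff}), so there are maps
\[
tE(n)\to t\hE(n)\to tE(n)^\dagger\to tE(n)^\wedge_{I_{n-1}}.
\]
Our main result is that a map as in \eqref{ams} exists at the second of these stages and is an equivalence at the third.

\begin{ITheorem}[Theorem \ref{weak}]\label{A}
There is a unital map of spectra
\[
\Psi\colon\hE(n-1)\lsb x\longrightarrow t\hE(n)
\]
which extends to an equivalence $\hE(n-1)\lsb x^\dagger\simeq tE(n)^\dagger$. The restriction of $\Psi$ to $\prod_{k\ge0}\Sigma^{-2k}\hE(n-1)$ is the inclusion of a wedge summand of $t\hE(n)$.
\end{ITheorem}

The existence of such a summand does not follow from Landweber exactness. For $n\ge3$ the spectrum $v_{n-1}^{-1}E_n$ has no summand $\hE(n-1)$ (Remark~\ref{notformal}). It does extend to other groups.

\begin{ITheorem}[Theorems \ref{abelian} and \ref{finite}]\label{B}
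If $p$ divides the order of a finite group $G$, then $E_{n-1}$ is a wedge summand of $E_n^{tG}$. If $A$ is an abelian $p$--group of rank $r$ with $1\le r<n$, then $E_{n-r}$ is a wedge summand of $\Phi^AE_n$.
\end{ITheorem}

By \cite{HS,BHN} these heights are the largest possible. Both theorems come from a multiplicative statement, proved in section~\ref{sec:ring}.

\begin{ITheorem}[Theorem \ref{ring}]\label{C}
Let $1\le r<n$ and $T=\Phi^{(\Z/p)^r}E_n$. There is a flat $\pi_0T$--algebra $D$, whose unit map has a $\pi_0T$--linear retraction, and a map of ring spectra $E_{n-r}\to D\otimes_{\pi_0T}T$.
\end{ITheorem}

The difficult part is the retraction. We lower the height by dividing the formal group by larger and larger finite subgroups. This is suggested by the classification of $p$--divisible groups in \cite{SW}; compare the sequences $\cO\to\cO(1/n)\to\cO(1/(n-1))$ of \cite{BMR}. To pass to the limit we borrow Gabber's device of inverting a sequence of ``almost units'' in a product of rings \cite{GR}.

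One would most like an equivalence with no completion at all. In section~\ref{sec:coeff} we construct a ring map $\theta\colon\hE(n-1)_*\to\pi_*tE(n)$. For $E=E(n)$ or $\hE(n)$, it identifies $\pi_*tE$ with a ring of series over $\hE(n-1)_*$ subject to a growth condition. Let $(tE)^\theta$ be the $\hE(n-1)$--module spectrum with these coefficients.

\begin{ITheorem}[Proposition \ref{notlaurent}, Theorems \ref{two} and \ref{three}]\label{D}
Let $E$ be $E(n)$ or $\hE(n)$. The spectra $tE$ and $(tE)^\theta$ are equivalent if and only if $n=2$. For no $n\ge2$ is $tE$ equivalent to $E(n-1)\lsb x$ or to $\hE(n-1)\lsb x$.
\end{ITheorem}

Two questions remain open for $n\ge3$. We do not know whether $\hE(n-1)$ is already a summand of $tE(n)$. Nor do we know whether $t\hE(n)$ has an associative $\hE(n-1)$--module structure unrelated to $\theta$.

\section{Calculations on homotopy groups}\label{sec:coeff}

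\subsection{The coefficients before completion}\label{sub:coeff}

Here $m=n-1$, $E$ is $E(n)$ or $\hE(n)$, $F$ is its formal group law, and $T=tE$. Put $M=\hE(m)_*\lsb x$, and write $\hM$ and $\hT_*$ for the $I_m$--adic completions of $M$ and $T_*$. Let
\[
\cO_*=E_*\psb x/([p](x)/x).
\]
This ring is $x$--adically complete and has no $x$--torsion. Moreover $\cO_*/x=E_*/p$ and $T_*=\cO_*[x^{-1}]$.

Araki's formula gives $\sum^F_{i\le n}v_ix^{p^i}=0$ in $\cO_*$. For $0\le j\le m$ define $\tilde v_j\in T_*$ and $z_j\in\cO_*$ by
\begin{equation}\label{tilde}
\tilde v_jx^{p^j}=\sideset{}{^F}\sum_{i\le j}v_ix^{p^i}
=[-1]_F\Bigl(\sideset{}{^F}\sum_{j<i\le n}v_ix^{p^i}\Bigr)=z_jx^{p^{j+1}}.
\end{equation}
The first equality shows that $\tilde v_0=p$ and $\tilde v_j\equiv v_j\bmod I_jT_*$. Hence $I_jT_*=(z_0,\dots,z_{j-1})T_*$. The last shows that $z_j\equiv-v_{j+1}\bmod x$, so $z_m$ and $\tilde v_m$ are units.

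The sequence $x,z_0,\dots,z_{m-1}$ is regular and $x$ lies in the graded radical. So for $j\le m$ the ring $\cO_*/(z_0,\dots,z_{j-1})$ has no $x$--torsion, and its reduction modulo $x$ is a domain. The $x$--adic order therefore defines a valuation $\nu$ on $T_*$ and on each $T_*/I_j$. Reduction does not decrease $\nu$, and each element of $T_*/I_j$ has a lift of the same valuation. Note that $\nu(p)=p-1$ in $T_*$.

Every element of $\hM$ has a unique expansion $\sum c_{I,k}v^Ix^k$ with integers $0\le c_{I,k}<p$, where $I=(i_0,\dots,i_m)\in\mathbf N^m\times\Z$. Put
\[
|I|=i_0+\dots+i_{m-1},\qquad \ell(I,k)=k+\sum_{j=0}^m i_j(p^{j+1}-p^j).
\]
In a fixed degree one can eliminate $i_m$, with the result that
\begin{equation}\label{ell}
\ell(I,k)=\frac{p^n-1}{p^m-1}\Bigl(k+\sum_{j<m}\alpha_ji_j\Bigr)+\text{constant},\qquad
\alpha_j=\frac{(p-1)(p^m-p^j)}{p^n-1}.
\end{equation}
Here $0<\alpha_j<1$. The next result is an uncompleted form of \cite[Theorem 1]{AMS}.

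\begin{Proposition}\label{coeff}
The rule $v_j\mapsto\tilde v_j$, $x\mapsto x$ defines a ring map $\theta\colon M\to T_*$, which induces isomorphisms $\hM\cong\hT_*$ and $M^\dagger\cong T_*^\dagger$. The subring $T_*\subset\hT_*$ corresponds to the series on whose terms $\ell$ is bounded below if $E=\hE(n)$, and to those on whose terms $\ell$ tends to infinity if $E=E(n)$. In both cases $\nu$ is the least value of $\ell$.
\end{Proposition}

\begin{proof}
We have $\tilde v^Ix^k=z^Ix^{\ell(I,k)}$. By \eqref{ell}, $\ell$ tends to infinity on the terms of an element of $M$. So its image converges $x$--adically, and $\theta$ is defined. Modulo $I_m$ it is the isomorphism $\Fp[v_m^{\pm1}]\lsb x\to\Fp[z_m^{\pm1}]\lsb x$. It takes the regular sequence $v_0,\dots,v_{m-1}$ to a regular sequence generating $I_mT_*$. Hence it is an isomorphism on completions.

The ring $\cO_*/x$ is $\Fp[z_0,\dots,z_{m-1},z_m^{\pm1}]$ if $E=E(n)$, and is the completion of this at $(z_0,\dots,z_{m-1})$ if $E=\hE(n)$. Expanding in powers of $x$ gives the descriptions of $T_*$ and $\nu$.

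The ideal $I_m\cO_*$ lies between $(z_0,\dots,z_{m-1})$ and its product with a fixed power of $x$. So $T_*^\dagger$ consists of the series whose terms satisfy $\ell\ge-C(|I|+1)$ for some $C$. The condition defining $M^\dagger$ is $k\ge-C(|I|+1)$ for some $C$. These conditions agree by \eqref{ell}.
\end{proof}

The expansions show that $I_jM^\dagger=M^\dagger\cap I_j\hM$. It follows that $M^\dagger$ and $T_*^\dagger$ are Landweber exact.

\begin{Lemma}\label{baire}
If $A$ is a $p$--adically complete abelian group and $g\colon A\to T_j$ is additive, then $\nu$ is bounded below on $g(A)$. For every additive $g\colon T_0\to T_0$ there is a constant $C$ such that $\nu(ga)\ge\min(\nu(a),0)-C$ for all $a$.
\end{Lemma}

\begin{proof}
Adding a multiple of $p^i$ to a series does not change its terms with $|I|<i$. So the subgroups $\{\nu\ge-C\}$ of $T_j$ are $p$--adically closed. Their preimages cover $A$, and by Baire's theorem one of them contains some $p^iA$. This proves the first claim. For the second, apply the first to $\cO_0$, and multiply $a$ by the least power of $p$ which carries it into $\cO_0$.
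\end{proof}

\subsection{Maps of Landweber exact spectra}

Now let $m\ge1$ be arbitrary. All modules are evenly graded, and unmarked tensor products are over $BP_*$. We use three standard facts; see \cite{Na} for the first two and \cite[\S2]{HSt} for the third.
\begin{enumerate}
\item[(L1)] If $N$ is Landweber exact, then $BP_*BP\otimes N$ is flat over $BP_*$.
\item[(L2)] Let $S$ be a $\Z_{(p)}$--algebra with a formal group law of height at most $m$ at every residue field. The $S$--algebra which classifies a ring map from $\pi_0E_m$, together with an isomorphism of the two resulting laws, is faithfully flat. The same holds in the graded $p$--typical setting with $\hE(m)_*$ in place of $\pi_0E_m$.
\item[(L3)] For Landweber exact $N$ and $N'$, maps $f\colon N\otimes BP\to N'\otimes BP$ correspond to $BP_*$--linear maps $\lambda\colon BP_*BP\otimes N\to N'$. On homotopy, $f(a)=\lambda(1\otimes a)$.
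\end{enumerate}

Give $v_j$ the weight $m-j$ for $0\le j\le m$. Let $J_s$ be the ideal generated by the monomials of weight at least $s$. Then $J_1=I_m$, and the $J_s$ define the $I_m$--adic topology. We have $\eta_R(v_j)\equiv v_j$ modulo $I_j$, and $I_j\subset J_{m-j+1}$. So the $J_s$ are invariant, and any $f$ as in (L3) has the following property.
\begin{equation}\label{gr}
f(J_sN)\subset J_sN',\ \text{ and $\operatorname{gr}f$ is linear over $\Fp[v_0,\dots,v_m]$.}
\end{equation}

The next lemma is a familiar variant of \cite[Lemma 3.1]{AMS}.

\begin{Lemma}\label{functionals}
Let $(S,\fm)$ be a complete Noetherian local ring, possibly in the graded sense, and let $N$ be a flat $S$--module.
\begin{enumerate}
\item Elements of $N$ which are linearly independent in $N/\fm N$ admit dual linear functionals $N\to S$.
\item Let $h\in N$, and let $\fa$ be the ideal of values of linear functionals on $h$. Then $h\in(\fa+\fm^j)N$ for every $j$.
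\end{enumerate}
\end{Lemma}

\begin{proof}
By flatness, a lift of a basis of $N/\fm N$ is a basis of $N/\fm^jN$ over $S/\fm^j$ for every $j$. The coordinate functions are compatible as $j$ varies, and so define functionals $N\to S$. Both claims follow.
\end{proof}

\begin{Lemma}\label{split}
Let $W$ be a finite wedge of even suspensions of $\hE(m)$, and let $Y$ be an even Landweber exact spectrum. A map $f\colon W\to Y$ which induces an injection $W_*/I_m\to Y_*/I_m$ has a left inverse.
\end{Lemma}

\begin{proof}
The module $N=\hE(m)_*\otimes BP_*BP\otimes Y_*$ is flat over $\hE(m)_*$ by (L1). The maps
\[
Y_*/I_m\to v_m^{-1}Y_*/I_m\to N/I_m
\]
commute with $v_m$. The first is injective by Landweber exactness. The second is injective by (L2), applied to $v_m^{-1}BP_*/I_m$. So the generators of $W_*$ have linearly independent images in $N/I_m$. Lemma~\ref{functionals} and (L3) give a map $g\colon Y\to W$ such that $gf$ fixes these generators. By \eqref{gr}, $gf$ is the identity on the associated graded of the complete module $W_*$. It is therefore an equivalence.
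\end{proof}

\section{A map of ring spectra after a split extension}\label{sec:ring}

In this section $1\le r<n$, $m=n-r$ and $T=\Phi^{(\Z/p)^r}E_n$. We write $F$ for the formal group law over $R=\pi_0E_n$.

\subsection{A tower of isogenies}

Let $R_1$ classify homomorphisms $\phi$ from $(\Z/p)^r$ to the points of $F$ such that $\prod_a(t-\phi(a))$ divides $[p](t)$. This ring is finite free over $R$. It is a regular local ring, whose maximal ideal $\fm$ is generated by $u_r,\dots,u_{n-1}$ and the images $x_{1,1},\dots,x_{1,r}$ of a basis; see \cite[\S4]{Dr} or \cite[\S7]{Str}. The divisibility condition is automatic once $e=\prod_{a\ne0}\phi(a)$ is inverted, so $\pi_0T=R_1[e^{-1}]$.

Define inductively
\[
R_{k+1}=R_k\psb{x_{k+1,1},\dots,x_{k+1,r}}/\bigl([p](x_{k+1,i})-x_{k,i}:1\le i\le r\bigr).
\]
This is finite free over $R_k$ by Weierstrass preparation. Its maximal ideal has $n$ generators, so it is regular and hence a domain. The $x_{k,i}$ generate a group $H_k\cong(\Z/p^k)^r$ of points of $F$. With $H_0=0$, put
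\[
\delta_k=\prod_{a\in H_k\smallsetminus H_{k-1}}a,\qquad d_k=\delta_1\cdots\delta_k,\qquad d_0=1.
\]
Thus $\delta_1=e$. Each $a\in H_k\smallsetminus H_{k-1}$ divides $[p^{k-1}](a)$, which divides $e$. So $d_k$ is a unit in $R_k[e^{-1}]$.

We use Lubin's theorem on quotients (\cite{Lu}, \cite[\S5]{Str}). It says that
\[
\psi_k(t)=\prod_{a\in H_k}(t+_Fa)
\]
is a homomorphism from $F$ to a formal group law $F_k$ over $R_k$. Moreover, over $R_l$ for $l\ge k$, every homomorphism from $F$ which kills $H_k$ factors uniquely through $\psi_k$. Note that $\psi_k'(0)=d_k$.

Over $R_{k+1}$ we may therefore write $\psi_{k+1}=\chi_k\circ\psi_k$ and $\psi_k\circ[p]_F=\beta_k\circ\psi_{k+1}$. Then
\begin{equation}\label{factor}
[p]_{F_k}=\beta_k\circ\chi_k,\qquad \chi_k'(0)=\delta_{k+1}.
\end{equation}
Comparing Weierstrass degrees shows that $\beta_k$ has degree $p^{rk+n}/p^{r(k+1)}=p^m$. So its coefficient of $t^{p^m}$ is a unit.

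\begin{Lemma}\label{small}
Let $v$ be the real valuation of a valuation ring receiving a map from $\bigcup_kR_k$. Suppose that $v(\fm)\ge1$ and $v(e)<\infty$. Then $v(\delta_k)\le Cp^{-mk}$ for some constant $C$.
\end{Lemma}

\begin{proof}
Let $s_k$ be the largest value of $v$ on $H_k\smallsetminus H_{k-1}$; then $s_1$ is finite. Since $[p](t)$ lies in the ideal generated by $\fm t$ and $t^{p^n}$, we have
\[
v([p](a))\ge\min(v(a)+1,\,p^nv(a)).
\]
Hence $s_{k+1}\le\max(s_k-1,p^{-n}s_k)$. After finitely many steps $s_k\le1$, and from then on $s_{k+1}\le p^{-n}s_k$. So $s_k\le Cp^{-nk}$. Finally, $\delta_k$ has fewer than $p^{rk}$ factors.
\end{proof}

\subsection{The limit of the tower}

Let $P$ be the ring of sequences $(a_k)_{k\ge1}$ with $a_k\in R_{k+1}$, modulo those which are eventually zero. It is a filtered colimit of products of free modules over the Noetherian ring $R_1$, so it is flat over $R_1$. Each $R_j$ maps to $P$ by constant sequences. Put
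\[
\delta=(\delta_{k+1})_k,\qquad d=(d_k)_k,\qquad
h_j=\Bigl(\prod_{j<i\le k}\delta_i^{\,i-j}\Bigr)_k\quad(j\ge0).
\]

The $F_k$ define a formal group law $F_\infty$ over $P$. The $\psi_k$ define a homomorphism $F\to F_\infty$ with derivative $d$. Over $P[\delta^{-1}]$ the series defined by the $\chi_k$ is invertible. By \eqref{factor}, $F_\infty$ therefore has height at most $m$ at every residue field of $P[\delta^{-1}]$.

Let $B$ be the faithfully flat $P[\delta^{-1}]$--algebra which (L2) associates to $F_\infty$, and put $D=B[d^{-1}]$. Since $e$ divides $d$, this is a flat $\pi_0T$--algebra.

A functional $B\to R_1$ need not extend to $D$, because $d$ need not be a unit in $B[e^{-1}]$. The element $h_0$ overcomes this: it becomes infinitely divisible by $d$ once $e$ is inverted. Indeed $dh_{j+1}=d_jh_j$, so the elements $g_j=h_j/(d_0\cdots d_{j-1})$ of $P[e^{-1}]$ satisfy
\begin{equation}\label{divisible}
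g_0=h_0,\qquad dg_{j+1}=g_j.
\end{equation}

\begin{Lemma}\label{content}
There is an $R_1$--linear map $\sigma\colon B\to R_1$ such that $\sigma(h_0)$ is a power of $e$.
\end{Lemma}

\begin{proof}
Let $\fa\subset R_1$ be the ideal of values of functionals on $h_0$, and suppose that it contains no power of $e$. Choose a prime $\mathfrak p\supset\fa$ with $e\notin\mathfrak p$. The Noetherian local domain $R_1/\mathfrak p$ is not a field, so it is dominated by a discrete valuation ring. Extend the valuation to an algebraic closure of the fraction field, and extend the map from $R_1$ over the integral extension $\bigcup_kR_k$. We obtain a valuation $v$ as in Lemma~\ref{small}, with $v(\fa)=\infty$.

By that lemma, every component of $h_0$ has valuation at most
\[
C'=C\sum_{i\ge1}ip^{-mi}<\infty.
\]
Fix an integer $j>C'$. By Lemma~\ref{functionals}, $h_0\in(\fa+\fm^j)B$. By faithful flatness $h_0\in(\fa+\fm^j)P[\delta^{-1}]$, and so $\delta^Nh_0\in(\fa+\fm^j)P$ for some $N$. Taking the $k$th component, for large $k$, gives
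\[
Nv(\delta_{k+1})+C'\ge j.
\]
This is impossible, since $v(\delta_{k+1})$ tends to zero.
\end{proof}

\begin{Theorem}\label{ring}
The flat extension $\pi_0T\to D$ has a $\pi_0T$--linear retraction, and there is a map of ring spectra $E_m\to D\otimes_{\pi_0T}T$. Consequently there is a unital map $E_m\to T$.
\end{Theorem}

\begin{proof}
Choose $\sigma$ with $\sigma(h_0)=e^N$, and extend it to a map $B[e^{-1}]\to\pi_0T$. By \eqref{divisible} the formula
\[
b/d^j\longmapsto e^{-N}\sigma(bg_j)\qquad(b\in B)
\]
gives a well defined linear map $D\to\pi_0T$. It takes $1$ to $1$.

Over $D$ the homomorphism $F\to F_\infty$ is an isomorphism. By the definition of $B$, the law $F_\infty$ is isomorphic to one induced by a ring map $\pi_0E_m\to D$. The functoriality of Landweber's construction now gives the map of ring spectra. The retraction gives a natural transformation $D\otimes_{\pi_0T}T_*X\to T_*X$, and so a unital map $D\otimes_{\pi_0T}T\to T$.
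\end{proof}

\section{Summands of Tate spectra}

\begin{Theorem}\label{abelian}
There is a unital split monomorphism $\hE(n-1)\to t\hE(n)$. If $A$ is an abelian $p$--group of rank $r$ with $1\le r<n$, there is a unital split monomorphism $E_{n-r}\to\Phi^AE_n$.
\end{Theorem}

\begin{proof}
The first map is the composite $\hE(n-1)\to E_{n-1}\to tE_n\to t\hE(n)$, in which the last arrow is induced by projection to a wedge summand. It is injective modulo $I_{n-1}$ by \eqref{gr}, so Lemma~\ref{split} applies.

For the second, put $m=n-r$ and $Y=\Phi^AE_n$. Then $Y$ is even and flat over $E_n$. Choose a geometric point of $\operatorname{Spec}\pi_0E_n$ of height exactly $m$. The \'etale part of the $p$--divisible group there has height $r$, so the character group of $A$ embeds in its group of points. This defines a ring map from $Y_0/I_m$ to a field, and hence $Y_0/I_m\ne0$ (compare \cite[\S3]{BHN}).

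Inflation gives a ring map $\Phi^{A/pA}E_n\to Y$. So Theorem~\ref{ring} gives a unital map $f\colon\hE(m)\to Y$. The maps $u^if$, for $0\le i<p^m-1$, assemble to a map $E_m\to Y$. Modulo $I_m$ the source has dimension one in each even degree, and the map is injective by \eqref{gr}. Apply Lemma~\ref{split} again.
\end{proof}

\begin{Theorem}\label{finite}
If $p$ divides the order of the finite group $G$, then $E_{n-1}$ is a wedge summand of $E_n^{tG}$.
\end{Theorem}

\begin{proof}
Put $m=n-1$. For a space $X$, let $\tau(X)$ be the cofibre of
\[
E_n\wedge X_+\to L_{K(n)}(E_n\wedge X_+).
\]
The norm map is a $K(n)$--localization \cite{GS,HS}, so $\tau(BG)\simeq E_n^{tG}$. Let $N=|G|$. A subgroup of order $p$ and the regular representation give maps
\[
tE_n\to E_n^{tG}\to Y=\tau(BU(N)).
\]
The module $L=\pi_0(E_n\wedge BU(N)_+)$ is free on the duals of the monomials in the Chern classes. The spectrum $Y$ is even, with $Y_0=L^\wedge_{I_n}/L$. This module is flat over $\pi_0E_n$, because $L$ is a pure submodule of its flat completion. So $Y$ is Landweber exact.

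We claim that some $c\in\pi_0tE_n$ has image outside $I_mY_0$. The module $\pi_0L_{K(n)}(E_n\wedge B\Z/p_+)$ is the dual of the finite free module $E_n^0B\Z/p$. If the claim failed, each functional in this dual would send almost all monomials in the Chern classes into $I_m$. Every Chern class of the restricted representation would then be nilpotent in $E_n^0(B\Z/p)/I_m$. But that representation is a sum of $N/p$ regular representations, so $c_{N-N/p}=e^{N/p}$. This class is a unit in the nonzero ring $\pi_0tE_n/I_m$, which proves the claim.

Let $f\colon\hE(m)\to tE_n$ be unital. The maps $cu^if$ assemble to a map $E_m\to tE_n$, whose composite to $Y$ is injective modulo $I_m$ by \eqref{gr}. By Lemma~\ref{split} this composite has a left inverse. Hence so does the map $E_m\to E_n^{tG}$ through which it factors.
\end{proof}

\begin{Remark}\label{notformal}
Let $m=n-1\ge2$, and let $f\colon\hE(m)\to v_m^{-1}E_n$ be any map. Baire's theorem shows, as in Lemma~\ref{baire}, that $f(\hE(m)_0)\subset u_m^{-C}\pi_0E_n$ for some $C$. Consider the element
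\begin{equation}\label{mu}
\mu=v_{m-1}^{\,p^m-1}v_m^{\,1-p^{m-1}}\in\hE(m)_0.
\end{equation}
By \eqref{gr}, $f(\mu^k)=\mu^kf(1)$ in the associated graded. This has unbounded poles in $u_m$ unless $f(1)\in I_m$. So $f$ cannot be a split monomorphism.
\end{Remark}

\section{A splitting of the weak completion}\label{sec:weak}

We return to the notation of section~\ref{sub:coeff}, with $m=n-1$ and $T=t\hE(n)$. Fix a unital map $f\colon\hE(m)\to T$. By (L3) it determines a $T_*$--linear map
\begin{equation}\label{Gamma}
\lambda\colon\Gamma=T_*\otimes BP_*BP\otimes\hE(m)_*\longrightarrow T_*,
\end{equation}
with $f(a)=\lambda(\eta_Ra)$.

For $a\in\hE(m)_*$, let $\wt(a)$ be the largest $s$ such that $a\in J_s\hE(m)_*$. For $\rho\ge1$ define
\[
\ord_\rho\Bigl(\sum_ka_kx^k\Bigr)=\inf_k\bigl(k+\rho\wt(a_k)\bigr)
\]
on $\hM$, and transport this function to $\hT_*$ by $\theta$. It satisfies $\ord_\rho(ab)\ge\ord_\rho a+\ord_\rho b$. In each degree the elements with $\ord_\rho>-\infty$ form a group which is complete for $\ord_\rho$, and the union of these groups is $M^\dagger$.

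By \eqref{ell}, in a fixed degree a lower bound for $\nu$ gives a lower bound for $\ord_1$. Since $\theta(J_s\hM)=J_s\hT_*$, we also have
\begin{equation}\label{gain}
\ord_\rho(c)\ge\ord_1(c)+(\rho-1)s\qquad\text{for }c\in J_s\hT_*.
\end{equation}

\begin{Lemma}\label{estimate}
Fix a degree $j$. For all sufficiently large $\rho$, every $a\in\hE(m)_j$ satisfies
\[
\ord_\rho(f(a)-\theta(a))\ge\rho\wt(a)+1.
\]
\end{Lemma}

\begin{proof}
Both maps are $I_m$--adically continuous, so we may assume that $a=v^I$. Then $a=b_0b_1\cdots b_l$, where $b_0$ is one of finitely many monomials of degree $j$, and the other factors are among the degree zero monomials $v_i^{p^m-1}v_m^{1-p^i}$ with $0\le i<m$. Let $W$ bound the weights of all possible factors. Put
\[
\Delta_i=\eta_R(b_i)-\theta(b_i)\in J_{\wt(b_i)+1}\Gamma.
\]
Since $\lambda(1)=1$,
\[
f(a)-\theta(a)=\sum_{\emptyset\ne S\subset\{0,\dots,l\}}c_S\prod_{i\notin S}\theta(b_i),
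\qquad c_S=\lambda\Bigl(\prod_{i\in S}\Delta_i\Bigr).
\]
Expanding the product writes $c_S$ as a sum of terms $\pm\theta(b')f(b'')$, where $b'$ and $b''$ are monomials of degree $0$ or $j$. By Lemma~\ref{baire}, $\ord_1(c_S)\ge-C$ for a constant $C\ge0$ independent of $a$ and $S$.

Let $w=\sum_{i\in S}\wt(b_i)$. Then $w\le W|S|$ and $c_S\in J_{w+|S|}T_*$. For $\rho\ge W+C+2$, inequality \eqref{gain} gives
\[
\ord_\rho(c_S)\ge(\rho-1)(w+|S|)-C\ge\rho w+(\rho-1-W)|S|-C\ge\rho w+1.
\]
As $\ord_\rho\theta(b_i)=\rho\wt(b_i)$, the lemma follows.
\end{proof}

\begin{Theorem}\label{weak}
The map $f$ extends to a map $\Psi\colon\hE(m)\lsb x\to t\hE(n)$, which in turn extends to equivalences
\[
M^\dagger\otimes BP\simeq T_*^\dagger\otimes BP
\qquad\text{and}\qquad
\hM\otimes BP\simeq\hT_*\otimes BP.
\]
The restriction of $\Psi$ to $\prod_{k\ge0}\Sigma^{-2k}\hE(m)$ has a left inverse.
\end{Theorem}

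\begin{proof}
Let $y=v_mx^{p^m-1}\in M_0$, so that $\nu(\theta y)=p^n-1$. Write an element of $\hM$ as
\[
a=\sum_{0\le i<p^m-1}\ \sum_{k\in\Z}a_{ik}x^iy^k,\qquad a_{ik}\in\hE(m)_*.
\]
For $\gamma\in BP_*BP$ put
\begin{equation}\label{extend}
\tilde\lambda(\gamma\otimes a)=\sum_{i,k}\lambda(\gamma\,\eta_Ra_{ik})\,\theta(x^iy^k).
\end{equation}

Fix $\gamma$ and the degree of $a$. The $a_{ik}$ then lie in finitely many degrees. By Lemma~\ref{baire}, $\nu$ is bounded below on the coefficients $\lambda(\gamma\,\eta_Ra_{ik})$. Each coefficient also lies in $J_{\wt(a_{ik})}T_*$. So the part of \eqref{extend} with $k\ge0$ converges $x$--adically in $T_*$, and the part with $k<0$ converges $I_m$--adically in $\hT_*$. By \eqref{gain},
\[
\ord_\rho\lambda(\gamma\,\eta_Ra_{ik})\ge(\rho-1)\wt(a_{ik})-C.
\]
Thus $\tilde\lambda$ is a $BP_*$--linear map $BP_*BP\otimes\hM\to\hT_*$. It takes values in $T_*$ when $a\in M$, and in $T_*^\dagger$ when $a\in M^\dagger$. By (L3) it defines $\Psi$ and two compatible extensions.

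On homotopy all three maps are given by $\Psi(a)=\sum f(a_{ik})\theta(x^iy^k)$. By \eqref{gr}, $\theta^{-1}\Psi$ is the identity on the associated graded of $\hM$, so it is bijective on $\hM$. By Lemma~\ref{estimate}, in a given degree $\theta^{-1}\Psi-1$ raises $\ord_\rho$ by at least $1$ for all large $\rho$. The geometric series therefore inverts $\theta^{-1}\Psi$ on $\{\ord_\rho>-\infty\}$. Taking the union over $\rho$ shows that $\theta^{-1}\Psi$ is bijective on $M^\dagger$.

For the last claim, compose $T\to\hT_*\otimes BP\simeq\hM\otimes BP$ with the map induced by the module projection $\hM\to\hE(m)_*\psb x$.
\end{proof}

\section{Structure of the uncompleted spectrum}

In this section $m=n-1$, $E$ is either $E(n)$ or $\hE(n)$, and $T=tE$. The submodule $\theta^{-1}T_*\subset\hM$ is Landweber exact, because $\tilde v_0,\dots,\tilde v_{m-1}$ is a regular sequence in $T_*$ and $\tilde v_m$ is a unit. We put $T^\theta=(\theta^{-1}T_*)\otimes BP$.

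\begin{Proposition}\label{notlaurent}
The spectrum $T$ is equivalent neither to $E(m)\lsb x$ nor to $\hE(m)\lsb x$.
\end{Proposition}

\begin{proof}
Otherwise, taking principal parts would map $T_0$ onto a countably infinite direct sum of nonzero, torsion free, $p$--adically separated groups. By Baire's theorem the $p$--complete group $\cO_0$ would map into a finite subsum. This is impossible, since $T_0/\cO_0$ is a torsion group.
\end{proof}

\subsection{Height two}

\begin{Theorem}\label{two}
If $n=2$, then $T\simeq T^\theta$.
\end{Theorem}

\begin{proof}
Each even degree $j$ contains one monomial $v_1^ax^i$ with $0\le i<p-1$. Use it to identify $\hM_j$ with $\Z_p\lsb y^\wedge_p$. The growth condition defining $\theta^{-1}T_j$ then refers to the numbers $\nu(a_k)+(p^2-1)k$ attached to a series $\sum a_ky^k$.

Let $\mathcal B$ be the ring of matrices $X$ over $\Z_p$ such that $X(y^k)\in y^{k-L}\Z_p\psb y$ for some $L\ge1$ and all $k$. Its $p$--adic completion $\widehat{\mathcal B}$ acts on $\hM_j$ and contains the multiplication operators. Call $X\in\mathcal B$ \emph{block triangular} if $\Z$ can be partitioned into intervals of one finite length, so that $X(y^k)\in y^{k'}\Z_p\psb y$ when $k'$ is the least element of the interval containing $k$.

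For block triangular $X$, both $1+pX$ and its inverse are block triangular. They lower $\nu$ by a bounded amount, and so preserve $\theta^{-1}T_j$. Let $\mathcal G$ be the group generated by all such $1+pX$. Every element of $\mathcal B$ is a sum of two block triangular matrices: use two partitions into intervals of length $2L$, offset by $L$. Also
\[
1+p^i(X+X')\equiv(1+p^iX)(1+p^iX')\pmod{p^{i+1}}\qquad(i\ge1).
\]
Successive approximation now shows that $\mathcal G$ is dense in the group $1+p\widehat{\mathcal B}$.

Let $\Psi_0\colon\hM\otimes BP\to\hT_*\otimes BP$ be the equivalence of Theorem~\ref{weak}. In each degree $\theta^{-1}\Psi_0$ is multiplication by a series congruent to $1$ modulo $p$, so it lies in $1+p\widehat{\mathcal B}$. Let $\psi$ be the stable Adams operation on $\hM\otimes BP$ which acts on $\pi_j$ by $(1+p)^{j/2}$. List the even integers as $j_1,j_2,\dots$, and set
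\[
\Psi_i=\Psi_{i-1}\circ\Bigl(1+p^iX_i\prod_{l<i}\bigl(\psi-(1+p)^{j_l/2}\bigr)\Bigr).
\]
Here $X_i\in\widehat{\mathcal B}$ acts by the same matrix in every degree, and so is a module endomorphism of $\hM$. The step changes nothing on homotopy in degrees $j_1,\dots,j_{i-1}$. In degree $j_i$ the product is a nonzero scalar. By density we may therefore choose $X_i$ so that $\theta^{-1}\Psi_i$ lies in $\mathcal G$ in that degree.

The corresponding maps $BP_*BP\otimes\hM\to\hT_*$ converge $p$--adically to a map $\lambda$. By construction, $a\mapsto\lambda(1\otimes a)$ is a bijection from $\theta^{-1}T_*$ to $T_*$. The ring $BP_*BP[1/p]$ is generated over $\mathbf Q$ by the images of its two units. Hence
\[
\lambda(BP_*BP\otimes\theta^{-1}T_*)\subset\hT_*\cap T_*[1/p]=T_*.
\]
By (L3), the restriction of $\lambda$ defines an equivalence $T^\theta\to T$.
\end{proof}

\subsection{An obstruction at larger heights}

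Now suppose that $m\ge2$. Put $q=p^m$, $z=z_{m-1}$ and $\varepsilon=(p-1)/p$. Let $K=T_*/I_m$. This is a graded field $K_0[x^{\pm1}]$, and we extend $\nu$ to $\overline{K_0}[x^{\pm1}]$. Define $\Gamma$ as in \eqref{Gamma} and $\mu$ as in \eqref{mu}.

\begin{Lemma}\label{omega}
In $\Gamma/I_{m-1}$ one has $\eta_R(\mu)-\theta(\mu)=\theta(\mu)z\omega$ for an element $\omega$ with the following property. Its image in $\Gamma/I_m$ satisfies a monic polynomial of degree $q$ over $K$, all of whose roots have valuation $-\varepsilon$.
\end{Lemma}

\begin{proof}
We use the formula \cite[\S4.3]{Ra}
\begin{equation}\label{etaR}
\eta_R(v_{j+1})\equiv v_{j+1}+v_jt_1^{p^j}-v_j^pt_1\pmod{I_j}\qquad(j\ge1).
\end{equation}
Modulo $I_m$ the formal group law is additive in degrees below $q$. In $K$ we have $\nu(v_m)=(p-1)q$, and so $\nu(v_mx^q)=pq$. Thus \eqref{tilde} gives
\begin{align*}
\tilde v_m&\equiv v_m+v_{m-1}x^{q/p-q}\kappa_1&&\bmod(I_{m-1},v_{m-1}^2),\\
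v_n&\equiv-v_mx^{q-pq}\kappa_2&&\bmod I_m,
\end{align*}
where $\kappa_1,\kappa_2\in K$ and $\nu(\kappa_i-1)\ge pq(q-1)$.

Modulo $I_{m-1}$ we have $\eta_R(v_{m-1})=v_{m-1}=\tilde v_{m-1}=x^{q-q/p}z$. By \eqref{etaR} with $j=m-1$, it follows that $\eta_R(v_m)=\tilde v_m(1+z\omega')$ in $\Gamma/I_{m-1}$, where
\[
\omega'\equiv x^{q-q/p}v_m^{-1}\xi\pmod{I_m},\qquad \xi=t_1^{q/p}-x^{q/p-q}\kappa_1.
\]
Therefore $\eta_R(\mu)=\theta(\mu)(1+z\omega')^{1-q/p}=\theta(\mu)(1+z\omega)$. Since $p$ divides $q/p$, we may take $\omega\equiv\omega'\bmod I_m$.

As $\eta_R(v_n)=0$ in $\Gamma$, formula \eqref{etaR} with $j=m$ gives the relation
\begin{equation}\label{t1}
t_1^q=v_m^{p-1}t_1+x^{q-pq}\kappa_2
\end{equation}
in $\Gamma/I_m$. By its Newton polygon, every root $t_1$ of \eqref{t1} in $\overline{K_0}[x^{\pm1}]$ has valuation $1-p$. At such a root,
\[
\xi^p=v_m^{p-1}t_1+x^{q-pq}(\kappa_2-\kappa_1^p).
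\]
The first term has valuation $(p-1)^2q-(p-1)$. The second has valuation at least $q(pq-2p+1)$, which is larger. So $x^{q-q/p}v_m^{-1}\xi$ has valuation
\[
\frac{(p-1)q}{p}-(p-1)q+\frac{(p-1)^2q-(p-1)}{p}=-\varepsilon.
\]
The required polynomial is the characteristic polynomial of this element in the $K$--algebra of rank $q$ defined by \eqref{t1}.
\end{proof}

\begin{Theorem}\label{three}
If $n\ge3$, the spectra $T$ and $T^\theta$ are not equivalent.
\end{Theorem}

\begin{proof}
Suppose that $\varphi\colon T^\theta\to T$ is an equivalence, and identify $\pi_0T^\theta$ with $T_0$ by $\theta$. Lemma~\ref{baire} gives a constant $C\ge0$ such that
\begin{equation}\label{bounded}
\nu(\varphi^{\pm1}a)\ge\min(\nu(a),0)-C\qquad(a\in T_0).
\end{equation}
Both maps preserve multiples of $I_m$. Choosing lifts of the same valuation shows that \eqref{bounded} also holds in $K_0$.

Note that $\nu(\theta\mu)=(p-1)(q-q/p)>0$, both in $T_*$ and in $T_*/I_{m-1}$. Let $N=2C/\varepsilon+q$. Take $w=\theta(y)^{-k}$, with $k$ so large that
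\[
\nu(w)<-C\qquad\text{and}\qquad\nu(w)+N\nu(\theta\mu)\le0.
\]
The valuation of $w$ is the same in $K$ as in $T_*$.

Compose $\varphi$ with the module map $\hE(m)\to T^\theta$ which takes $1$ to $w$. By (L3) this gives a $T_*$--linear map $\lambda\colon\Gamma\to T_*$ with $\lambda(\eta_Rb)=\varphi(\theta(b)w)$. Let $c_j\in K$ be the reduction of $\lambda(\omega^j)$. Then $c_0$ is the reduction of $\varphi(w)$, so \eqref{bounded} for $\varphi^{-1}$ gives
\[
\nu(c_0)\le\nu(w)+C.
\]

For $j\le N$, inequality \eqref{bounded} shows that
\[
\lambda\bigl((\eta_R\mu-\theta\mu)^j\bigr)
=\sum_{i=0}^j\binom ji(-\theta\mu)^{j-i}\varphi\bigl((\theta\mu)^iw\bigr)
\]
has valuation at least $j\nu(\theta\mu)+\nu(w)-C$. Modulo $I_{m-1}$ this element is $(\theta\mu)^jz^j\lambda(\omega^j)$, and $\nu(z)=0$. Cancelling and then reducing to $K$, we find that
\begin{equation}\label{lower}
\nu(c_j)\ge\nu(w)-C\qquad(j\le N).
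\end{equation}

On the other hand, let $\sum_{i=0}^qb_iX^i$ be the polynomial of Lemma~\ref{omega}. Then $b_0\ne0$, $\nu(b_i/b_0)\ge i\varepsilon$, and
\[
c_j=-\sum_{i=1}^q(b_i/b_0)\,c_{j+i}.
\]
So whenever $c_j\ne0$, there is an $i$ with $1\le i\le q$ and $\nu(c_{j+i})\le\nu(c_j)-i\varepsilon$. Starting from $c_0$ and repeating, we reach an index $j$ with $2C/\varepsilon<j\le N$ and
\[
\nu(c_j)\le\nu(c_0)-j\varepsilon<\nu(w)-C.
\]
This contradicts \eqref{lower}.
\end{proof}

\end{document}
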